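# A short proof of the complexity of PageRank estimation in undirected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Jensen determined the complexity of the four standard PageRank estimation problems in undirected graphs, in the worst and average case and in eight query models. We give a short, self-contained proof of their whole characterization. Instead of asking how much time a given accuracy costs, we ask how much accuracy a given time buys. One function then sets the parameters of both the algorithms and the hard instances. We also show that two older algorithms already achieve bounds for which new algorithms had been designed.

## 1. The theorem

### Problems and model

Graphs are simple and undirected and have no isolated vertices. The degree of $v$ is $d_v$. Fix $\alpha\in(0,1)$ and put $\beta=1-\alpha$. Before each step, a *walk* stops with probability $\alpha$, and otherwise it moves to a uniform neighbor. Let $W_s$ be the endpoint of a walk from $s$. In an $n$-vertex graph, define
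$$\pi(s,t)=\Pr[W_s=t],\qquad \pi(t)=\frac1n\sum_s\pi(s,t).$$

The **pair** problem asks for $\pi(s,t)$, the **source** problem for all $\pi(s,\cdot)$, the **target** problem for all $\pi(\cdot,t)$, and the **node** problem for $\pi(t)$. Estimates not listed in the output count as zero.

Given $\delta\in(0,1]$, an estimate of $\pi(s,t)$ is *acceptable* if its error is below $c\max\{\pi(s,t),\delta\}$. An estimate of $\pi(t)$ is acceptable if its error is below $c\pi(t)$. On every input, each requested estimate must be acceptable with probability at least $1-p_f$. As in [BJ], $c$ and $p_f$ are small positive constants. We need $p_f<1/2$ and $c\le c_0(\alpha)\le 1/2$.

An algorithm is told the size of the graph. It can query the degree or the $i$-th neighbor of a vertex. It may also have any subset of the following queries.

- **J** returns a uniformly random vertex.
- **S** returns the $i$-th neighbor in order of increasing degree, with ties in list order.
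- **A** tests whether two vertices are adjacent.

Queries apply only to input vertices and previously returned vertices. Queries, arithmetic, random draws and dictionary operations have unit cost. We measure expected time, either for the worst input vertices or averaged over all input vertices. The graph is worst-case in both settings. A tilde hides factors polylogarithmic in $n/\delta$.

**Theorem (Bertram–Jensen).** *Let $1\le n\le m\le n^2$, $d=m/n$ and $T=1/\delta$. The pair, source and target problems have complexity*
$$\tilde\Theta\big(\min\{m,B^*\}+D\big),$$
*with $B^*$ and $D$ as follows. (The last column is explained in Section 2.)*

| Row | Problem | Case | Queries | $B^*$ | $D$ | $F$ |
|---|---|---|---|---|---|---|
| 1 | pair | worst | any | $\min\{T,\sqrt{nT}\}$ | $0$ | $xB$ |
| 2 | pair | average | any | $\min\{\sqrt{dT},T^{2/3}\}$ | $0$ with both S and A, else $\min\{d,T\}$ | $xB$ |
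| 3 | source | both | any | $T$ | $0$ | $B$ |
| 4 | target | worst | neither J nor S | $nT$ | $0$ | $x$ |
| 5 | target | worst | J or S | $n\sqrt T$ | $0$ | $xz$ |
| 6 | target | average | neither J nor S | $\min\{dT,T^2\}$ | $d$ | $x$ |
| 7 | target | average | J but not S | $\min\{dT,T^2,\sqrt{mT},(nT)^{2/3}\}$ | $d$ | $xz$ |
| 8 | target | average | S | $T$ | $0$ | $B$ |

*If at least one of J, S, A is missing, the node problem has complexity $\Theta(\sqrt m)$ in the worst case and $\Theta(d)$ on average. With all three, these become $\Theta(\sqrt n)$ and $\Theta(\min\{d,\sqrt n\})$.*

*The upper bounds hold on all graphs with $n$ vertices and at most $m$ edges. Each lower bound holds on a single graph, independent of the algorithm, with $\Theta(n)$ vertices and $\Theta(m)$ edges.*

This is all of Table 1 of [BJ], where the additive terms are written inside the minima. The two forms agree up to constants. In rows 6 and 7, this is because $d\le\min\{m,dT,\sqrt{mT}\}$. In row 2, it is because $\min\{d,T\}\le\min\{m,\sqrt{dT}\}$ and $T^{2/3}+\min\{d,T\}=\Theta(\min\{T^{2/3}+d,T\})$.

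### Previous work

The only earlier proof I know of is that of [BJ]. It imports the analyses of power iteration [PBMW], Monte Carlo sampling [FRCS], backward push [ABC+, LG], bidirectional estimation [LBG], randomized backward search [WWG+], and the $O(\min\{d_t,\sqrt m\})$ node estimator [W]. It then adds new algorithms, and lower bounds based on the edge switches used for directed graphs in [BJT+], which builds on [WWWY].

I use these earlier algorithms and prove everything needed about them. From [BJ] I also keep the degree split in the node algorithm and the ingredients of the hard instances: switched bicliques, small hidden components, and a vertex with many leaves.

### What is new

The theorem is unchanged. Its proof is simplified in four ways.

1. **One parameter choice.** Formula (1) below tunes both the push algorithms and the hard instances. It replaces the 24 parameter cases in eight lower-bound theorems of [BJ].
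2. **No modified push.** A truncated potential shows that ordinary backward push already takes average time $O(d+T^2)$. The modified algorithm of [BJ] and its invariant are unnecessary.
3. **No hybrid algorithm.** One application of Cauchy–Schwarz shows that randomized backward search alone takes time $\tilde O(n\sqrt T)$. The deterministic first phase in [BJ] is unnecessary.
4. **No Markov-chain computation.** The PageRank gap behind the node lower bounds is sketched in [BJ], with the exact calculation left to computer algebra. Here it follows from the one-line identity (7).

## 2. Reading the table backwards

For a time budget $B\ge1$, put
$$z=\max\{1,B/n\},\qquad
x=\begin{cases}\max\{1,B/n\}&\text{in the worst case,}\\ \max\{B/d,\sqrt B\}&\text{in the average case.}\end{cases}\tag{1}$$
We will see that, with budget $B$, pushing from the target gains a factor $x$ in accuracy. Sampling gains a further factor $B$ for one source, or $z$ for all sources.

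The last column of the table defines a continuous nondecreasing function $F(B)$, which is a maximum of monomials. For example, in rows 1, 2 and 7 it is, respectively,
$$\max\{B,\,B^2/n\},\qquad \max\{B^2/d,\,B^{3/2}\},\qquad \max\{B/d,\,B^{1/2},\,B^2/m,\,B^{3/2}/n\}.$$
In every row, solving $F(B)\le T$ one monomial at a time gives exactly $B\le B^*$. Thus
$$F(B^*)=T,\qquad F(B)\le T\quad\text{for }1\le B\le B^*.\tag{2}$$

We also use two standard facts.

**The walk matrix.** Let $P(u,v)=1/d_u$ if $u\sim v$, and $P(u,v)=0$ otherwise. The matrix of the values $\pi(s,t)$ is
$$\Pi=\alpha\sum_{k\ge0}(\beta P)^k=\alpha I+\beta\,\Pi P.\tag{3}$$
Reversing paths gives $d_sP^k(s,t)=d_tP^k(t,s)$, and hence *reversibility*: $d_s\pi(s,t)=d_t\pi(t,s)$.

**Sampling.** A walk takes expected time $O(1)$. If $0\le Z\le M$ and $\mathbb EZ\le\lambda$, then $\operatorname{Var}Z\le M\lambda$. By Chebyshev's inequality, averaging $O(1+M/\lambda)$ independent copies gives error below $c\lambda$ with probability at least $1-p_f$.

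## 3. Upper bounds

Write $\Pi_j=\alpha\sum_{k=0}^{j}(\beta P)^k$, and let $e_v$ be the indicator vector of $v$. Choose $L=O(\log(2T))$ with $\beta^L\le c\delta/2$. Every entry of $\Pi-\Pi_L$ then lies in $[0,c\delta/2)$.

We can read the component of an input vertex and compute its row or column of $\Pi_L$ in time $O(mL)=\tilde O(m)$. It therefore remains to achieve time $\tilde O(B+D)$ for $B=B^*$. In Sections 3.1 and 3.2 we fix this $B$, so that $F(B)=T$.

### 3.1 Push, then sample

**Lemma 1.** *Given $t$ and $0<\rho\le1$, we can compute vectors $p\ge0$ and $0\le r\le\rho$, with constant-time access to their entries, such that*
$$\pi(s,t)=p(s)+\mathbb E\,r(W_s)\quad\text{for all }s.\tag{4}$$
*The time is $O(1)$ if $\rho=1$. In general, it is $O(n/\rho)$ in the worst case and $O(d+\min\{d/\rho,1/\rho^2\})$ on average. With S and A, the additive $d$ disappears.*

*Proof.* Run ordinary backward push. Start with $p=0$ and $r=e_t$. While some $v$ has $a:=r(v)>\rho$, add $\alpha a$ to $p(v)$, set $r(v)=0$, and add $\beta a/d_u$ to $r(u)$ for each $u\sim v$. With a queue of the vertices above the threshold, this push costs $O(d_v)$. By (3) it preserves $p+\Pi r$, which proves (4).

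If $\rho=1$, no push occurs. Otherwise the first push costs $O(d_t)$. To bound the remaining pushes, let $\ell_t$ count the neighbors of $t$ of degree at most $2/(\alpha\rho)$, and consider
$$\Phi=\sum_u d_u\max\{0,\ r(u)-\alpha\rho/2\}.$$
After the first push, $r(u)=\beta/d_u$ on the neighbors of $t$ and $r=0$ elsewhere, so $\Phi\le\ell_t$. A later push at $v$ lowers $\Phi$ by at least
$$d_v(a-\alpha\rho/2)-d_v\beta a\ \ge\ \alpha\rho\, d_v/2.$$
Hence all later pushes together cost $O(\ell_t/\rho)$. The time bounds follow from $\ell_t\le d_t\le n$ and
$$\frac1n\sum_t\ell_t=\frac1n\sum_{u:\ d_u\le2/(\alpha\rho)}d_u\le\min\Big\{2d,\frac2{\alpha\rho}\Big\}.$$

With S and A, do the first push lazily. Store $r(u)$ only for the $\ell_t$ low-degree neighbors, which form a prefix of the sorted list. Any entry not yet stored equals $\beta\,\mathbf 1[u\sim t]/d_u\le\rho$. It triggers no push, and A lets us compute it when needed. The first push now costs $O(1+\ell_t)$. ∎

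By (1), Lemma 1 with $\rho=1/x$ costs $O(B)$ in the worst case, since $x=1$ or $nx=B$. It costs $O(d+B)$ on average, since $dx=B$ or $x^2=B$. Afterwards we can estimate any one $\pi(s,t)$ from (4) with $O(1+T/x)$ walks, by the sampling bound with $M=1/x$ and $\lambda=\max\{\pi(s,t),\delta\}$.

- **Row 3.** Output the empirical distribution of $O(T)$ samples of $W_s$. No push is needed.
- **Rows 1 and 2.** Here $T/x=B$. Pushing and sampling cost $O(B)$, plus $O(d)$ in row 2 if S or A is missing. In that case, if $T<d$, use the algorithm of row 3 instead.
- **Rows 4 and 6, and row 7 when $B<n$.** Here $T=x$. Push with $\rho=c/(2x)$ and output $p$, whose error is at most $c\delta/2$. The cost is $O(B+D)$.
- **Row 5 with J, and row 7 when $B\ge n$.** Here $T/x=z=B/n$. Push with $\rho=1/x$, collect all vertices using $O(n\log n)$ expected jumps, and take $O(B/n)$ walks from each. The cost is $\tilde O(B+D)$.

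### 3.2 Sorted lists

The next lemma gives row 8 and the rest of row 5. Its algorithm is the randomized backward search of [WWG+], written as power iteration with random rounding.

**Lemma 2.** *With S, the target problem can be solved in expected time $\tilde O(\sqrt{nd_tT})$ for every $t$, and $\tilde O(T)$ on average.*

*Proof.* Let $\theta=c^2p_f\delta/(4L)$ and $f_0=e_t$. In round $k=1,\dots,L$, each $v$ with $f_{k-1}(v)>0$ draws a fresh uniform $U\in[0,1)$ and sends each neighbor $u$ the amount
$$M_{k,v}(u)=\theta\Big\lfloor\frac{\beta f_{k-1}(v)}{\theta d_u}+U\Big\rfloor.$$
These amounts are nonincreasing along the sorted list, so $v$ stops at the first zero. All other entries of $M_{k,v}$ are zero. Put $f_k=\sum_vM_{k,v}$ and output $\hat\pi=\alpha\sum_{k=0}^Lf_k$. The rounding is unbiased, so $\mathbb Ef_k=g_k:=(\beta P)^ke_t$.

*Error.* Let $\xi_{k,v}=M_{k,v}-\beta f_{k-1}(v)Pe_v$ be the rounding error. Unrolling $f_k=\beta Pf_{k-1}+\sum_v\xi_{k,v}$ gives
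$$\hat\pi(s)=\Pi_L(s,t)+\sum_{k,v}(\Pi_{L-k}\,\xi_{k,v})(s).$$
Each summand has mean zero given the earlier draws, so the summands are uncorrelated.

Given those draws, each entry of $M_{k,v}$ lies in an interval of length $\theta$ within $[0,\infty)$. So does $(\Pi_{L-k}M_{k,v})(s)$, because $\Pi_{L-k}$ is nonnegative with row sums at most 1. Its conditional variance is therefore at most $\theta$ times its conditional mean. Summing,
$$\operatorname{Var}\hat\pi(s)\le\theta\sum_{k=1}^L(\Pi_{L-k}\,g_k)(s)\le\theta L\,\pi(s,t).$$
By Chebyshev's inequality, $\hat\pi(s)$ is within $\frac c2\max\{\pi(s,t),\delta\}$ of $\Pi_L(s,t)$ with probability at least $1-p_f$. It is then acceptable.

*Time.* Every sender after the first round has just received a nonzero message, so it suffices to count nonzero messages. In round $k$, the message from $v$ to $u$ is nonzero with probability at most $\min\{1,a_{uv}\}$, where $a_{uv}=g_{k-1}(v)/(\theta d_u)$. Summing over ordered adjacent pairs gives
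$$\sum_{u\sim v}a_{uv}\le\frac1\theta\sum_uP^k(u,t),$$
and the right side averages to $1/\theta$ over $t$. For a fixed $t$, use $\min\{1,a\}\le\sqrt a$, Cauchy–Schwarz and reversibility:
$$\sum_{u\sim v}\sqrt{a_{uv}}\le\Big(\sum_{u\sim v}\frac1{d_u}\Big)^{1/2}\Big(\frac1\theta\sum_vd_v\,g_{k-1}(v)\Big)^{1/2}\le\sqrt{\frac{nd_t}{\theta}}.$$
There are $L$ rounds, and $1/\theta=\tilde O(T)$. ∎

### 3.3 The node problem

It suffices to estimate $\mu_t:=n\pi(t)$. Reversibility and the column sums of (3) give
$$\mu_v=\mathbb E\,\frac{d_v}{d_{W_v}},\qquad \mu_t=\alpha+\beta\sum_{u\sim t}\frac{\mu_u}{d_u}.\tag{5}$$
In particular, every $\mu_u$ is at least $\alpha$, so
$$\mu_t\ge\alpha\beta\Big(1+\sum_{u\sim t}\frac1{d_u}\Big).\tag{6}$$

By Cauchy–Schwarz, the last sum is at least $d_t^2/(2m)$. Thus $\mu_t=\Omega(\max\{1,d_t/\sqrt m\})$. The unbiased estimator $d_t/d_{W_t}$ is at most $d_t$, so $O(\min\{d_t,\sqrt m\})$ samples suffice. This is $O(\sqrt m)$ in the worst case and $O(d)$ on average.

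Now suppose J, S and A are all available. By binary search, find the number $\ell$ of neighbors of $t$ of degree at most $\sqrt n$. Let $u$ be a uniform one of them. Let $w$ be the endpoint of a walk from a uniform vertex, so that $\Pr[w=v]=\mu_v/n$. By (5),
$$Z=\alpha+\frac{\beta\ell}{d_{W_u}}+\frac{\beta n}{d_w}\,\mathbf 1\big[w\sim t,\ d_w>\sqrt n\,\big]$$
has mean $\mu_t$. (Omit the middle term if $\ell=0$.) By (6), $Z\le1+\ell+\sqrt n=O(\sqrt n\,\mu_t)$, so $O(\sqrt n)$ samples suffice. Choosing the cheaper estimator gives time $O(\min\{d_t,\sqrt n\})$. This completes the upper bounds.

## 4. Lower bounds

### 4.1 Random switches are hard to detect

To *switch* edges $uv$ and $u'v'$ in different components, replace them by $uv'$ and $u'v$. Each new neighbor takes the list position of the old one. All degrees are preserved.

The switch is *balanced* if $d_u=d_{u'}$ and $d_v=d_{v'}$. In that case each new neighbor also takes the position of the old one in the sorted list.

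Fix a graph $G$ on $\Theta(n)$ vertices, and fix the input vertices. Let the *hidden set* $H$ be a union of components containing no input vertex. It is empty unless stated otherwise. Obtain $G'$ from $G$ by random switches, and write $\pi'$ for its PageRank values. A pair of vertices outside $H$ is *exposed* if it is a deleted edge, or if A is available and it is an inserted edge.

**Lemma 3.** *Every correct algorithm makes $\Omega(B)$ expected queries on $G$, provided that:*

1. *For every outcome $G'$, some requested value is $0$ in $G$ and $\Omega(\delta)$ in $G'$. For the node problem, require instead $\pi'(t)\ge(1+\Omega(1))\pi(t)$. These constants depend only on $\alpha$.*
2. *Each fixed pair is exposed with probability $O(1/B)$.*
3. *If S is available, the switches are balanced. If J is available, $|H|=O(n/B)$.*

*Proof.* Run the algorithm on $G$ and on $G'$ with the same coins and jump results, chosen independently of $G'$. Since $c$ is small, no estimate of the value in condition 1 is acceptable in both graphs. The runs therefore differ with probability at least $1-2p_f$.

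Call a query in the run on $G$ *critical* if it jumps into $H$, reads an exposed edge from a list, or tests an exposed pair for adjacency. If no query is critical, this run never sees $H$ and both runs receive the same answers.

The run on $G$ is independent of $G'$. So, by conditions 2 and 3, given that its $i$-th query is made, that query is critical with probability $O(1/B)$. If $Q$ is the number of queries on $G$, then
$$1-2p_f\le O(1/B)\sum_{i\ge1}\Pr[Q\ge i]=O(\mathbb EQ/B).\qquad∎$$

Every construction below has $O(n)$ vertices and $O(m)$ edges. We always add a disjoint $K_{n,\lceil d\rceil}$ to make these counts $\Theta(n)$ and $\Theta(m)$. For an average-case bound, it suffices that a constant fraction of the inputs are hard on the same graph $G$.

### 4.2 The term $\min\{m,B^*\}$

Let $B=\min\{m,B^*\}$. Take $x$ and $z$ from (1), and put $y=B/x$. In row 3 use the average case, which implies the worst case. Since $1\le B\le m\le n^2$, we have $1\le x,y\le n$ and $z\le d$. In the average case we also have $y\le\min\{x,d\}$.

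By (2), condition 1 holds whenever a requested value rises from $0$ to $\Omega(1/F(B))$.

A *block* is a complete bipartite graph with sides $X$ and $Y$ of sizes $\lceil2x\rceil$ and $\lceil2y\rceil$. Take two blocks in the worst case and $\lceil2n/x\rceil$ blocks in the average case. The bounds on $x$ and $y$ show that this uses $O(n)$ vertices and $O(m)$ edges.

Fix distinct blocks $(X,Y)$ and $(X',Y')$, and vertices $t\in X$ and $s\in X'$. In the average case, such choices cover a constant fraction of all vertices $t$ and of all pairs $(s,t)$. We will switch a uniform edge $uv$, where $u\in X$ and $v\in Y$, with an edge elsewhere.

The block still mixes quickly after the switch. A step from $Y$ enters $X\setminus\{u\}$ with probability at least $1/2$. A step from $X$ enters $Y\setminus\{v\}$ with probability at least $1/2$. A step from $Y\setminus\{v\}$ is uniform on $X$. Hence any vertex $a$ of the block reaches any prescribed $b\in X$ in two or three steps with probability $\Omega(1/x)$. We write $a\leadsto b$ for such a passage. All routes below have bounded length, so the stopping rule costs only a constant factor.

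**Rows 1, 2, 3, 5 and 8.** Switch $uv$ with an independent uniform edge $u'v'$, where $u'\in X'$ and $v'\in Y'$. The switch is balanced, and each of the four changed pairs is uniform over at least $xy=B$ possibilities. Conditions 2 and 3 thus hold in every model. The following values are zero in $G$.

| Route in $G'$ | Consequence | Rows |
|---|---|---|
| $s\leadsto u'\to v\leadsto t$ | $\pi'(s,t)=\Omega(1/(xyx))=\Omega(1/(xB))$ | 1, 2 |
| $u'\to v\leadsto t$ | $\pi'(t,u')=\pi'(u',t)=\Omega(1/(yx))=\Omega(1/B)$ | 3 (with source $t$), 8 |
| $v'\to u\leadsto t$ | $\pi'(v',t)=\Omega(1/x^2)$ | 5 (where $z=x$) |

The middle line uses reversibility and $d_t=d_{u'}$. Each value is $\Omega(1/F(B))$, so Lemma 3 gives $\Omega(B)$.

**Rows 4, 6 and 7.** Here S is missing, so the switch need not be balanced. Whatever edge $u'v'$ we use, the route $v'\to u\leadsto t$ gives
$$\pi(v',t)=0,\qquad \pi'(v',t)=\Omega\big(1/(x\,d_{v'})\big).$$

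In rows 4 and 6, J is also missing. Add a component consisting of one edge $u'v'$, and hide it. Only $uv$ is exposed, and $x\,d_{v'}=x=F(B)$.

In row 7, add $\lceil n/z\rceil$ copies of $K_{\lceil z\rceil,\lceil z\rceil}$. They have $O(n)$ vertices and $O(nz)=O(m)$ edges. Let $u'v'$ be an independent uniform edge among them, oriented from left to right. The pairs $uv$, $u'v'$, $uv'$ and $u'v$ are uniform over at least $xy$, $nz$, $xn$ and $ny$ possibilities, respectively. Each of these numbers is at least $B$, and $x\,d_{v'}=O(xz)=O(F(B))$.

In both cases Lemma 3 gives $\Omega(B)$.

### 4.3 The term $D$ and the node problem

Now let $B$ be the bound still to be proved: a nonzero $D$, or one of the four node bounds. Always $1\le B\le\sqrt m\le n$, and $B\le d$ in the average case. Put $\Delta=2\lceil B\rceil+2\ge4$.

Take one clique $K_{\Delta+1}$ in the worst case and $\lceil n/\Delta\rceil+1$ such cliques in the average case. Let $t$ lie in a clique, and for the pair problem let $s$ lie in another. In the average case, these choices cover a constant fraction of the inputs.

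To *plant $h$ at $t$ using the edge $wh$*, choose a uniform neighbor $v$ of $t$ and switch $tv$ with $wh$. This creates $th$ and $wv$. The deleted edge $tv$ is uniform over $\Delta\ge B$ possibilities. We apply Lemma 3 to each of the following plantings.

**Row 2 without A.** Plant $s$ at $t$ using a uniform edge at $s$. The switch is balanced. Only the two deleted edges are exposed, and each is uniform over $\Delta$ possibilities. Since $B\le T$, the value $\pi(s,t)$ rises from $0$ to at least $\alpha\beta/\Delta=\Omega(\delta)$.

**Rows 6 and 7, and row 2 without S.** Add a three-vertex path $w,h,w'$ and hide it. This is allowed because $3=O(n/B)$. Plant $h$ at $t$ using $wh$. Only $tv$ is exposed, and $\pi(h,t)$ rises from $0$ to at least $\alpha\beta/2$. This settles rows 6 and 7.

For row 2, also plant $h$ at $s$ using $w'h$. This additionally exposes only one uniform edge at $s$. The route $s\to h\to t$ gives $\pi'(s,t)=\Omega(1/\Delta)=\Omega(\delta)$.

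Taking the harder of the graphs from this section and Section 4.2 proves $\Omega(\min\{m,B^*\}+D)$ in every row.

**The node problem.** The component of $t$ in $G$ is regular, so $n\pi(t)=1$ by (5). Here and in (7), $n$ denotes the actual number of vertices. If the component of $t$ in $G'$ has maximum degree $\Delta=d_t$, reversibility gives
$$n\pi'(t)-1=\sum_a\big(\pi'(a,t)-\pi'(t,a)\big)=\sum_a\pi'(a,t)\Big(1-\frac{d_a}{\Delta}\Big)\ \ge\ \frac12\sum_{a:\ d_a\le2}\pi'(a,t).\tag{7}$$
So condition 1 holds whenever the last sum is $\Omega(1)$.

If S is missing, plant the middle vertex $h$ of the hidden path at $t$, as above. The term $a=h$ alone is at least $\alpha\beta/2$, and Lemma 3 gives $\Omega(B)$.

Otherwise, add the following gadget. Take a new $K_{\Delta+1}$ with a vertex $h$. Cut half of the edges at $h$, and end each of the resulting half-edges in a new leaf. The gadget has $2\Delta+1$ vertices, and all its non-leaves have degree $\Delta$.

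Plant $h$ at $t$ using a uniform one of the $\Delta/2$ uncut edges at $h$. This switch is balanced. Each of the $\Delta/2$ leaves $a$ adjacent to $h$ has $\pi'(a,t)\ge\alpha\beta^2/\Delta$, so (7) gives condition 1.

Each fixed edge is deleted with probability $O(1/\Delta)$. If A is missing, this gives condition 2 with nothing hidden. If A is available, hide the gadget, so that only $tv$ is exposed. Condition 3 permits this if J is missing. It also permits this if all three queries are available, since then $B\le\sqrt n$ and $2\Delta+1=O(n/B)$.

In every case Lemma 3 gives $\Omega(B)$. This completes the proof of the theorem. ∎

## References

These are cited for credit only. No proof above relies on them.

- **[ABC+]** R. Andersen, C. Borgs, J. Chayes, J. Hopcroft, V. Mirrokni, S.-H. Teng. Local computation of PageRank contributions. WAW 2007.
- **[BJ]** C. Bertram, M. V. Jensen. Personalized PageRank estimation in undirected graphs. arXiv, February 2026.
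- **[BJT+]** C. Bertram, M. V. Jensen, M. Thorup, H. Wang, S. Yan. Estimating random-walk probabilities in directed graphs. arXiv, 2025.
- **[FRCS]** D. Fogaras, B. Rácz, K. Csalogány, T. Sarlós. Towards scaling fully personalized PageRank. Internet Mathematics, 2005.
- **[LBG]** P. Lofgren, S. Banerjee, A. Goel. Bidirectional PageRank estimation: from average-case to worst-case, WAW 2015; and Personalized PageRank estimation and search: a bidirectional approach, WSDM 2016.
- **[LG]** P. Lofgren, A. Goel. Personalized PageRank to a target node. arXiv, 2013.
- **[PBMW]** L. Page, S. Brin, R. Motwani, T. Winograd. The PageRank citation ranking: bringing order to the web. 1999.
- **[W]** H. Wang. Revisiting local PageRank estimation on undirected graphs: simple and optimal. KDD 2024.
- **[WWG+]** H. Wang, Z. Wei, J. Gan, S. Wang, Z. Huang. Personalized PageRank to a target node, revisited. KDD 2020.
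- **[WWWY]** H. Wang, Z. Wei, J.-R. Wen, M. Yang. Revisiting local computation of PageRank: simple and optimal. STOC 2024.
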